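# Enriched quasicategories over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gindi proved that the coherent nerve is a Quillen equivalence between Θ[C]-sets and categories enriched in a cartesian localization of simplicial presheaves on C, when C is a regular Cartesian Reedy category with a terminal object. We remove these hypotheses on C, as he conjectured one could, and we also allow non-cartesian tensor products. Consequently, ∞-categories enriched in any presentably monoidal ∞-category are modelled by presheaves of sets, with a horn-filling description of the fibrant objects and a direct coherent nerve.

## 1. Results

### Previous work

Gindi [G] proved the theorem just recalled. In the introduction to his arXiv version he suggested that it should extend to more general small categories, once his horizontal Joyal model structure is replaced by its regular completion.

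For $(\infty,n)$-categories, Bergner and Rezk [BR] gave a zigzag of Quillen equivalences between the strict and weak models. Moser, Rasekh and Rovelli [MRR] gave a direct coherent nerve with values in Segal category objects. These results use cartesian enrichment.

For non-cartesian enrichment, Gepner–Haugseng [GH] and Chu–Haugseng [CH] describe enriched ∞-categories as Segal presheaves of spaces, and Haugseng [Ha] proves rectification. These are equivalences of ∞-categories. Lowen and Mertens [LM] define enriched quasicategories and a coherent nerve using templicial objects. To my knowledge, no Quillen equivalence for a quasicategorical model was known for general non-cartesian enrichment.

### Bases

A **base** is a nonempty category internal to small categories whose unit and composition functors
$$e:\mathcal C_0\to\mathcal C,\qquad \mathcal C\times_{\mathcal C_0}\mathcal C\to\mathcal C$$
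are discrete fibrations. We write $s,t:\mathcal C\to \mathcal C_0$ for source and target, and write composition by juxtaposition, in diagrammatic order. The objects of $\mathcal C_0$ and of $\mathcal C$ are the objects and arrows of an ordinary category $B$.

Concretely, each morphism $d\to c_1\cdots c_n$ of $\mathcal C$ is uniquely a product of morphisms $d_i\to c_i$, and each morphism $d\to e(b)$ is uniquely of the form $e(v)$. We call the base **split** if all hom-sets of $\mathcal C_0$ are nonempty.

Write $\widehat{\mathcal C}$ for presheaves, $s\widehat{\mathcal C}$ for simplicial presheaves, and $h_c$ for representables. For $P\in\widehat{\mathcal C^n}$, the formula
$$T_nP(c)=\coprod_{c=c_1\cdots c_n}P(c_1,\dots,c_n)$$
defines a presheaf on $\mathcal C$. Here $c$ has an empty factorization exactly when it is an identity of $B$. Then $A\otimes A'=T_2(A\boxtimes A')$ is a biclosed monoidal structure with subterminal unit $I=T_0(*)$. It is a form of Day convolution; compare [BMZ]. There are two main examples.

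* **Cartesian bases.** Let $\mathcal C_0=\mathcal C$ be any nonempty small category, with identity structure functors. Then $\otimes=\times$.
* **Envelopes.** Let $\mathcal O$ be a nonsymmetric coloured operad and $\mathcal C_0=*$. The objects of $\mathcal C$ are words of colours. A morphism $w\to o_1\cdots o_n$ is a decomposition $w=w_1\cdots w_n$ together with operations $w_i\to o_i$. This base is split, and $\otimes$ is Day convolution for concatenation.

Let $[n](c_1,\dots,c_n)$ be the free $\widehat{\mathcal C}$-category on the graph $0\to\cdots\to n$ with edges labelled by the $h_{c_i}$. Let $\Theta$ be the category of these objects and the enriched functors between them. For a cartesian base this is $\Theta[\mathcal C]$. Put
$$\mathfrak C\bigl([n](\vec c)\bigr)(i,j)=[n](\vec c)(i,j)\times\mathfrak C_\Delta(\Delta^n)(i,j),$$
where $\mathfrak C_\Delta$ is the classical rigidification. Extending by colimits gives a functor $\mathfrak C$ on $\widehat\Theta$. Its right adjoint $\mathfrak N$ is the **coherent nerve**.

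Throughout, $\mathbf V$ is the left Bousfield localization of the injective model structure on $s\widehat{\mathcal C}$ at a set $S$, and we assume that its weak equivalences are closed under $\otimes$. This holds when $S=\emptyset$. Section 3 defines labelled inner horns, inner fibrations, the suspension $\Sigma$, and the hom-objects $\operatorname{Hom}_X(x,y)\in\mathbf V$.

**Theorem A.** Let $\mathcal C$ be any base. Give $\widehat\Theta$ the model structure whose cofibrations are the monomorphisms and whose weak equivalences form the smallest regular localizer $\mathsf W$ containing the labelled inner horns and $\Sigma(S)$.

1. The adjunction $\mathfrak C:\widehat\Theta\rightleftarrows\mathbf V\text{-Cat}:\mathfrak N$ is a Quillen equivalence. A map $f$ lies in $\mathsf W$ if and only if $\mathfrak Cf$ is a Dwyer–Kan equivalence.
2. Suppose the base is split. Then $X$ is fibrant if and only if $X\to *$ is an inner fibration and every $\operatorname{Hom}_X(x,y)$ is fibrant in $\mathbf V$. The fibrations between fibrant objects are the isofibrations.
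3. For a cartesian base the model structure is cartesian. For $S=\emptyset$ it is the regular completion of the horizontal Joyal structure, and under Gindi's hypotheses it equals his model structure for every $S$. Without regular completion, (1) fails for a finite category with a terminal object.

A *simplicial monoidal* model category is a monoidal and simplicial model category whose action $\mathbf M\times\mathrm{sSet}\to\mathbf M$ is strong monoidal. We assume no symmetry.

**Theorem B.** Let $\mathbf M$ be a combinatorial simplicial monoidal model category with cofibrant unit. There are an envelope $\mathcal C$, a localization $\mathbf V$ as above, and a strong monoidal left Quillen equivalence $\mathbf V\to\mathbf M$. If $\mathbf M\text{-Cat}$ has the Dwyer–Kan model structure, composing with $\mathfrak C$ gives a single Quillen equivalence $\widehat\Theta\rightleftarrows\mathbf M\text{-Cat}$.

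The Dwyer–Kan structure has the Dwyer–Kan equivalences as weak equivalences. Its trivial fibrations are the functors that are surjective on objects and trivial fibrations on homs. It exists when $\mathbf M$ is symmetric and satisfies the monoid axiom [Mu]. So Theorem B applies to spectral categories and to categories enriched in simplicial modules.

**Corollary C.** For every presentably monoidal ∞-category $\mathcal V$, the ∞-category of $\mathcal V$-enriched ∞-categories is presented by a model category $\widehat\Theta$ to which Theorem A(1) and A(2) apply.

The main device is an underlying simplicial set $\overline X$ over the nerve $NB$. It extends Gindi's pointwise description of $\mathfrak C$ and reduces the homotopical arguments to ordinary quasicategories. We use results of [G] only to identify his model structure with ours.

## 2. Results used

Write $\hat\times$ for the pushout-product. Let $E^r$ be the nerve of the contractible groupoid on $\{0,\dots,r\}$, and put $E=E^1$. Let $\mathbf 2(A)$ be the free enriched category on one edge $0\to1$ labelled $A$.

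**(T1) Rigidification** [HTT, §2.2.5; DS]. The adjunction $\mathfrak C_\Delta\dashv N_\Delta$ is a Quillen equivalence. The functor $\mathfrak C_\Delta$ preserves monomorphisms, and preserves finite products up to Dwyer–Kan equivalence. Its hom-spaces are colimits over necklaces:
$$\mathfrak C_\Delta K(x,y)=\operatorname*{colim}_{T\to K_{x,y}}\mathfrak C_\Delta T(\alpha,\omega).$$
Put $\square^{n-1}=\mathfrak C_\Delta\Delta^n(0,n)$ for $n\ge1$. If $K\subset\Delta^n$ is the boundary or an inner horn, then $\mathfrak C_\Delta K\to\mathfrak C_\Delta\Delta^n$ is a pushout of $\mathbf 2(j_K)$, where $j_K:\mathfrak C_\Delta K(0,n)\subset\square^{n-1}$. For an inner horn, $j_K$ is anodyne.

**(T2) Mapping spaces** [HTT, 2.2.2.7, 2.2.2.9, 2.2.4.1]. Put $\Sigma_\Delta K=(K\star\Delta^0)\amalg_K\Delta^0$, a bipointed simplicial set over $\Delta^1$. The right adjoint of $\Sigma_\Delta$ is $\operatorname{Hom}^R$. The map $\Sigma_\Delta(\Lambda^r_k\subset\Delta^r)$ is a pushout of $\Lambda^{r+1}_k\subset\Delta^{r+1}$, so $\Sigma_\Delta$ takes right anodynes to inner anodynes.

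Put $|K|=\mathfrak C_\Delta\Sigma_\Delta K(0,1)$, and let $K\mapsto K^\natural$ be the right adjoint of $|-|$. There are natural weak equivalences $|K|\to K$ for all $K$, and $|K^\natural|\to K$ for Kan complexes. For a quasicategory $K$, the counit induces a weak equivalence $|\operatorname{Hom}^R_K(x,y)|\to\mathfrak C_\Delta K(x,y)$.

**(T3) Joyal–Tierney** [JT, 3.5, 4.12]. A saturated class of monomorphisms of simplicial sets that has right cancellation and contains the spine inclusions contains all inner anodynes. The cocontinuous functor $t_!$ on simplicial spaces with $t_!(\Delta^n\boxtimes\Delta^r)=\Delta^n\times E^r$ takes levelwise weak equivalences to Joyal equivalences.

**(T4) Enriched categories** [HTT, A.3.2.4]. The monoidal model category $\mathbf V$ is combinatorial, all its objects are cofibrant, and its weak equivalences are stable under filtered colimits. Hence $\mathbf V\text{-Cat}$ has the Dwyer–Kan model structure. Its cofibrations are generated by $\emptyset\to[0]$ and the maps $\mathbf 2(f)$ with $f$ monic. Lifting against $\mathbf 2(f)$ for trivial cofibrations $f$ shows that fibrant $\mathbf V$-categories have fibrant homs.

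**(T5) Localizers** [Ci, 1.4.3, 2.3.27, 3.4.24, 3.4.36]; see also [Ar, §2]. A *localizer* is a class of maps of presheaves that satisfies two-out-of-three, contains the trivial fibrations, and whose monomorphisms are stable under pushout and transfinite composition. An *accessible* localizer $\mathsf L$, that is, one generated by a set, is the class of weak equivalences of a model structure whose cofibrations are the monomorphisms.

Let $\pi:\Theta\to\Delta$ be the projection, and write $X\times K$ for $X\times\pi^*K$. A map $X\to\pi^*E^r$ is just a function $X([0])\to\{0,\dots,r\}$. So $X\times E^r\to X$ is a trivial fibration.

The simplicial completion $\mathsf L_\Delta$ is an accessible localizer on $s\widehat\Theta$ containing the degreewise $\mathsf L$-equivalences. Both the constant-object functor and
$$\operatorname{Real}:s\widehat\Theta\to\widehat\Theta,\qquad \theta\boxtimes\Delta^r\mapsto\theta\times E^r,$$
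are left Quillen equivalences. Write $\operatorname{Sing}$ for the right adjoint of $\operatorname{Real}$.

The localizer $\mathsf L$ is regular if and only if $\mathsf L_\Delta$ contains the objectwise weak equivalences, and regular completion preserves accessibility. Thus $\mathsf W$ is the localizer generated by the labelled inner horns, by $\Sigma(S)$, and by the maps $\operatorname{Real}(g)$ for $g$ in a generating set of injective trivial cofibrations.

**(T6) Anodyne classes** [Ci, 1.3.22, 1.3.36]. Let $\mathrm{An}$ be the saturation of a set of monomorphisms. Suppose it contains $i\,\hat\times\,(\{\epsilon\}\subset E)$ for all monomorphisms $i$ and $\epsilon=0,1$, and is stable under $-\,\hat\times\,(\{0,1\}\subset E)$. Then there is a model structure whose cofibrations are the monomorphisms and in which the maps of $\mathrm{An}$ are weak equivalences. Its fibrant objects, and the fibrations between them, are detected by lifting against $\mathrm{An}$.

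## 3. Cells and horns

We call an element of $X([n](\vec c))$ a cell of *length* $n$. The cells of length $n$ form a presheaf $X_n$ on $\mathcal C^n$. Let $P\mapsto\Delta^n[P]$ be the left adjoint of $X\mapsto X_n$, so that $\Delta^n[h_{\vec c}]=[n](\vec c)$. For a simplicial set $K$ over $\Delta^n$, put
$$K[P]=\Delta^n[P]\times_{\pi^*\Delta^n}\pi^*K.$$
This is cocontinuous in each variable. For $u:K\to L$ over $\Delta^n$ and $f:P\to Q$, write
$$u\odot f:\ K[Q]\amalg_{K[P]}L[P]\to L[Q].$$

For $\phi:[m]\to[n]$, let $\phi^*P$ be the summand of $\Delta^n[P]_m$ lying over $\phi$. By the definition of $\Theta$,
$$\phi^*h_{\vec c}\,(\vec d)=\prod_{j=1}^m\bigl(h_{c_{\phi(j-1)+1}}\otimes\cdots\otimes h_{c_{\phi(j)}}\bigr)(d_j).\tag{1}$$
Call $\phi$ *active* if $\phi(0)=0$ and $\phi(m)=n$. For active $\phi$, cocontinuity and (1) give
$$\phi^*P(\vec d)=\coprod P(a_1,\dots,a_n),\tag{2}$$
where the sum runs over all families of factorizations $d_j=a_{\phi(j-1)+1}\cdots a_{\phi(j)}$. So for active $\phi$, the functor $\phi^*$ preserves monomorphisms and, applied degreewise, objectwise weak equivalences.

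For $L$ over $\Delta^n$, let $L^\circ\subset L$ consist of the simplices whose image is not active. If $u$ is an inclusion $K\subset L$ with $L^\circ\subset K$, and $f$ is monic, then $u\odot f$ is monic.

**Definition.** For $f$ a monomorphism of $\widehat{\mathcal C^n}$, call $(\partial\Delta^n\subset\Delta^n)\odot f$ a *boundary map*. For $0<k<n$, call $(\Lambda^n_k\subset\Delta^n)\odot f$ an *inner horn map*. The *labelled inner horns* are the special cases $\Lambda^n_k[h_{\vec c}]\subset[n](\vec c)$.

The saturation of the inner horn maps is the class of *inner anodynes*. Maps with the right lifting property against them are *inner fibrations*. An *isofibration* is an inner fibration that also lifts against the two inclusions $[0]\to[0]\times E$.

It suffices to let $f$ run through a generating set of monomorphisms, so the small object argument applies. By taking coproducts, we may also assume that the target of $f$ is connected.

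**Lemma 3.1.** Let $u:K\subset L$ lie over $\Delta^m$, with $L^\circ\subset K$. For $\phi:[m]\to[n]$, let $u_\phi$ denote $u$ regarded over $\Delta^n$. Then $u_\phi\odot f$ is a pushout of $u\odot\phi^*f$.

Consequently $K\mapsto K[P]$ preserves inner anodynes and takes monomorphisms into the saturation of the boundary maps.

*Proof.* The inclusion $\phi^*P\subset\Delta^n[P]_m$ induces a map $L[\phi^*P]\to L_\phi[P]$. Over a simplex of $L$ with image $\psi$, it is a map $\psi^*\phi^*P\to(\phi\psi)^*P$. This is bijective when $\psi$ is active. Indeed, both sides are cocontinuous in $P$, and for representable $P$ formulas (1) and (2) identify the map with the associativity isomorphism of $\otimes$.

Consider the resulting square from $u\odot\phi^*f$ to $u_\phi\odot f$. Over a simplex of $K$, both of these maps are bijective. Over any other simplex, which is necessarily active, both comparison maps are bijective. So the square is a pushout.

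For the last statement, take $f=(\emptyset\to P)$ and note that $\phi^*f$ is monic for every $\phi$. ∎

**Lemma 3.2.** Let $n\ge1$, let $L$ be a quasicategory over $\Delta^n$, and let $u:K\subset L$ with $L^\circ\subset K$. Let $f:P\to Q$ be monic and let $p:Z\to Y$ be an inner fibration. A lifting problem of $u\odot f$ against $p$ determines a Joyal fibration $F\to L$, invertible over $L^\circ$, together with a section over $K$. Any extension of that section to $L$ solves the problem.

In particular, if $u$ is a Joyal equivalence, then $u\odot f$ is inner anodyne.

*Proof.* Let $Z\mapsto Z^P$ be right adjoint to $K\mapsto K[P]$. The problem transposes to one of $u$ against
$$Z^Q\to Z^P\times_{Y^P}Y^Q.$$
Pull this map back to obtain $F'\to L$ with a section over $K$. By Lemma 3.1 and (2), $F'\to L$ has lifts for inner horns over active simplices.

Let $F\subset F'$ consist of the simplices all of whose non-active faces lie in the given section. Then $F\to L$ is invertible over $L^\circ$, and the section lands in $F$. Inner horns over non-active simplices therefore lift. Over an active $m$-simplex, every non-active face omits vertex $0$ or vertex $m$, and so lies in the horn. Hence any filler in $F'$ lies in $F$. Thus $F\to L$ is an inner fibration.

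Every equivalence in $L$ lies in the fibre over a vertex of $\Delta^n$. That fibre is a full subcategory contained in $L^\circ$. So equivalences lift, and $F\to L$ is a Joyal fibration. ∎

### Suspension

Put $\partial=[0]\amalg[0]$. Let $\Sigma:s\widehat{\mathcal C}\to\partial/\widehat\Theta$ be the cocontinuous functor with
$$\Sigma(h_c\times\Delta^r)=(\Sigma_\Delta\Delta^r)[h_c].$$
Its right adjoint is $(X,x,y)\mapsto\operatorname{Hom}_X(x,y)$. In the cartesian case this is Gindi's $\Sigma_R$. By (1),
$$\Sigma A\bigl([m](\vec d)\bigr)=\partial\bigl([m](\vec d)\bigr)\ \amalg\ \coprod_{j=1}^m\Bigl(A(d_j)_{j-1}\times\prod_{i\ne j}I(d_i)\Bigr).\tag{3}$$
So $\Sigma$ preserves monomorphisms. For $f:P\to Q$ in $\widehat{\mathcal C}$ and a simplicial map $u$, the map $\Sigma(f\,\hat\times\,u)$ is obtained from $(\Sigma_\Delta u)\odot f$ by pushing out along $\partial\Delta^1[Q]\to\partial$.

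By Lemma 3.1 and (T2), $\Sigma(f\,\hat\times\,u)$ is therefore inner anodyne when $f$ is monic and $u$ is right anodyne. The maps $(\partial\Delta^r\subset\Delta^r)\,\hat\times\,(\{1\}\subset\Delta^1)$ are right anodyne. So the skeletal filtration of $A$ shows that
$$\Sigma(A\times\{1\})\to\Sigma(A\times\Delta^1)\ \text{ is inner anodyne for every }A.\tag{4}$$

**Lemma 3.3.** Let $p:Z\to Y$ be an inner fibration that is surjective on objects and induces trivial fibrations on hom-objects. Then $p$ lifts against every boundary map.

*Proof.* The case $n=0$ is surjectivity. Let $n\ge1$, and let $f:P\to Q$ be monic with $Q$ connected. Given a lifting problem, Lemma 3.2 provides a Joyal fibration $F\to\Delta^n$. It is bijective on vertices and invertible on $\operatorname{Hom}^R(i,j)$ for $(i,j)\ne(0,n)$.

Let $\alpha:[1]\to[n]$ be the long edge and let $u:\partial\Delta^r\subset\Delta^r$. Extending a map $\partial\Delta^r\to\operatorname{Hom}^R_F(0,n)$ along $u$ is a lifting problem of $(\Sigma_\Delta u)_\alpha\odot f$ against $p$. A solution automatically lands in $F$, because the non-active simplices of $\Sigma_\Delta\Delta^r$ are degeneracies of its two vertices.

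Since $Q$ is connected, $(\partial\Delta^1)_\alpha[Q]=\partial$. Since $\alpha^*=T_n$, the comparison in Lemma 3.1 identifies $(\Sigma_\Delta u)_\alpha\odot f$ with $\Sigma(T_nf\,\hat\times\,u)$. By hypothesis $p$ lifts against this map.

Hence $\operatorname{Hom}^R_F(0,n)$ is contractible. So $F\to\Delta^n$ is a fully faithful, surjective Joyal fibration, and therefore a trivial fibration. The section extends. ∎

### The underlying simplicial set

For an enriched category $D$, let $\overline D$ be the simplicial category over $B$ with objects $\operatorname{Ob}D\times\operatorname{Ob}B$ and
$$\overline D\bigl((x,b),(y,b')\bigr)=\coprod_{c:b\to b'}D(x,y)(c).$$
Suppose $D$ has simplicially discrete homs and $\vec c$ is an $n$-simplex of $NB$. Then functors $[n](\vec c)\to D$ are the same as lifts of $\vec c$ to $N\overline D$. So $\vec c\mapsto[n](\vec c)$ defines a functor $\lambda:\Delta/NB\to\Theta$. Restriction along $\lambda$ is a cocontinuous functor
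$$\widehat\Theta\to\mathrm{sSet}/NB,\qquad X\mapsto\overline X,\qquad \overline X_n=\coprod_{\vec c\in NB_n}X([n](\vec c)),$$
with left adjoint $\lambda_!$. Note that $\overline{X\times K}=\overline X\times K$.

Call an accessible localizer on $\widehat\Theta$ *admissible* if it contains the inner anodynes.

**Lemma 3.4.** The functor $\lambda_!$ preserves monomorphisms and takes inner anodynes into every admissible localizer.

*Proof.* Let $\vec c\in NB_n$. By (1), a cell of $[n](\vec c)$ over $\phi:[m]\to[n]$ is given by morphisms $v_i:a_i\to c_i$ for $\phi(0)<i\le\phi(m)$.

Let $U\subset[n]$ be nonempty. Unique factorization of morphisms shows that $\lambda_!\Delta^U\to[n](\vec c)$ is monic. Its image is cut out by the conditions
$$\operatorname{im}\phi\subset U,\qquad t(v_i)=s(v_{i+1})\ \text{ whenever } i\notin U\text{ and }\phi(0)<i<\phi(m).$$
These images intersect as the subsets $U$ do. So $\lambda_!\partial\Delta^n$ is the union of the proper ones, and $\lambda_!$ preserves monomorphisms.

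The functor $\lambda_!$ takes a spine inclusion to $\mathrm{Sp}^n[h_{\vec c}]\subset[n](\vec c)$, which is inner anodyne by Lemma 3.1. Now apply (T3) to the class of monomorphisms $K\to L$ that $\lambda_!$ takes into the localizer for every map $L\to NB$. ∎

Degeneracies in $\Theta$ need not have sections, so the usual Eilenberg–Zilber argument is not available in general. The following substitute suffices.

**Lemma 3.5.** Every monomorphism $X\subset Y$ is the union of a sequence $X=Y^{-1}\subset Y^0\subset\cdots$ with the following property. Each step is a pushout $Y^{n-1}\to Y'$ of a boundary map, followed by a map $g:Y'\to Y^n$ with $\overline g$ invertible. If the base is split, $g$ itself is invertible.

*Proof.* If a morphism over $\phi$ has $\phi(j-1)=\phi(j)$, then the label $d_j$ of its source is an identity of $B$. Deleting such labels defines the *degeneracies*. By (1), every morphism is a degeneracy followed by a morphism over an injection.

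Let $Y^n$ be generated by $X$ and the cells of length at most $n$. Form $Y'$ by attaching the boundary map for $f:(Y^{n-1})_n\subset Y_n$. Then $g$ is surjective.

By (2), a new cell of shape $[m](\vec d)$ is a pair $(\phi,y)$. Here $\sigma_\phi:[m](\vec d)\to[n](\vec d')$ is a degeneracy over a surjection $\phi$, and $y$ is a cell of shape $[n](\vec d')$ not in $Y^{n-1}$. We have $g(\phi,y)=y\sigma_\phi$.

Suppose that, for this shape, every section $\delta$ of every such $\phi$ lifts to a section $\tilde\delta$ of $\sigma_\phi$. Then $y\sigma_\phi\notin Y^{n-1}$. If $y\sigma_\phi=y'\sigma_{\phi'}$, then $y=y'\sigma_{\phi'}\tilde\delta$. This forces $\phi'\delta=\mathrm{id}$, since otherwise $y$ would come from a shorter cell. So every section of $\phi$ is a section of $\phi'$. Hence $\phi=\phi'$ and $y=y'$, and $g$ is bijective on cells of this shape.

If $\vec d$ is a simplex of $NB$, we can take $\tilde\delta=\lambda(\delta)$. So $\overline g$ is invertible.

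If the base is split, $\tilde\delta$ exists for every $\vec d$. Indeed, each block $d_{\delta(i-1)+1},\dots,d_{\delta(i)}$ consists of one retained label $a$ and some identities $e(b)$. Write $a=e(sa)\cdots e(sa)\,a\,e(ta)\cdots e(ta)$. Then use $\mathrm{id}_a$ together with morphisms $e(v)$, for any choices of $v:sa\to b$ or $v:ta\to b$. ∎

## 4. Computing the realization

**Lemma 4.1.** The functor $D\mapsto\overline D$ is conservative and cocontinuous, and there is a natural isomorphism $\overline{\mathfrak CX}\cong\mathfrak C_\Delta\overline X$ over $B$.

For $n\ge1$, let $X_n(x,y)$ consist of the cells with first vertex $x$ and last vertex $y$. Elements $z$ of $T_nX_n(x,y)$ are $n$-simplices of $\overline X$, and
$$\chi:T_nX_n(x,y)\times\square^{n-1}\to\mathfrak CX(x,y),\qquad(z,\tau)\mapsto\mathfrak C_\Delta(z)(\tau),$$
is a map of simplicial presheaves.

*Proof.* Conservativity holds because $B$ is nonempty.

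For cocontinuity, factor the functor in two steps. The forgetful functor from $s\widehat{\mathcal C}$ to families of simplicial sets indexed by the arrows of $B$ is a strong monoidal left adjoint. So it induces a left adjoint on enriched categories. The passage from categories enriched in such families to simplicial categories over $B$ also has a right adjoint. It sends $A$ to the category whose objects are the families $(\xi_b)$ with $\xi_b$ over $b$. The $c$-component of the hom from $\xi$ to $\xi'$ is the part of $A(\xi_{sc},\xi'_{tc})$ over $c$.

It now suffices to construct the isomorphism naturally on representables $\theta=[n](\vec c)$. The underlying simplicial set of $h_\theta$ is $N\overline\theta$, and there is a natural map
$$\mathfrak C_\Delta N\overline\theta\to\overline\theta\times_{[n]}\mathfrak C_\Delta\Delta^n=\overline{\mathfrak C\theta}.$$
The functor $\overline\theta\to[n]$ lifts factorizations of arrows uniquely, and only identities lie over identities. So a necklace in $N\overline\theta$ is the same as its composite arrow together with a necklace in $\Delta^n$ with the corresponding endpoints. By (T1), the displayed map is an isomorphism.

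By naturality, the claim about $\chi$ reduces to the cells of $\theta$ over $\mathrm{id}_{[n]}$. There $\chi$ is the identity of $T_nh_{\vec c}\times\square^{n-1}$. ∎

The images of the maps $\chi$ generate $\mathfrak CX$ under composition, so they determine the restriction maps on its homs. By (3), $\overline{\Sigma A}$ consists of one copy of $\Sigma_\Delta A(c)$ from $(0,sc)$ to $(1,tc)$ for each $c$. Also $\overline{[0]\times K}=\operatorname{Ob}B\times K$. Hence
$$\mathfrak C\Sigma A\cong\mathbf 2(|A|),\qquad \mathfrak C([0]\times K)\cong I\times\mathfrak C_\Delta K,\tag{5}$$
where $|-|$ is applied objectwise and $I\times-$ is applied to homs. By adjunction,
$$\operatorname{Hom}_{\mathfrak ND}(x,y)\cong D(x,y)^\natural.\tag{6}$$

**Lemma 4.2.** Let $n\ge1$, let $K\subset\Delta^n$ be the boundary or an inner horn, and let $f:P\to Q$ be monic with $Q$ connected. Then $\mathfrak C((K\subset\Delta^n)\odot f)$ is a pushout of $\mathbf 2(T_nf\,\hat\times\,j_K)$.

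Hence $\mathfrak C$ takes monomorphisms to cofibrations and inner anodynes to trivial cofibrations.

*Proof.* Write $X\subset Y$ for the map. By (2), each simplex of $\overline Y$ over an active $\phi$ equals $z\phi$ for a unique element $z$ of $T_nQ$. So $\overline Y$ is obtained from $\overline X$ by attaching one copy of $K\subset\Delta^n$ for each $z\notin T_nP$.

The map $\chi:T_nQ\times\square^{n-1}\to\mathfrak CY(0,n)$ takes the source of $T_nf\,\hat\times\,j_K$ into the subobject $\mathfrak CX(0,n)$. By (T1), the resulting square of enriched categories becomes a pushout under $D\mapsto\overline D$. By Lemma 4.1 it is a pushout.

Boundary maps with $n=0$ only adjoin objects. The functor $\mathfrak C$ inverts the maps $g$ of Lemma 3.5, again by Lemma 4.1. The last statement follows. ∎

## 5. The Quillen adjunction

**Proposition 5.1.** The localizer $\mathsf W$ is admissible, and $\Sigma:\mathbf V\to\partial/\widehat\Theta$ is left Quillen.

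*Proof.* Let $P\in\widehat{\mathcal C^n}$. Choose an objectwise weak equivalence $\tilde P\to P$, where $\tilde P$ is a simplicial presheaf that is degreewise a coproduct of representables.

For an inner horn, $\Lambda^n_k[\tilde P]\to\Delta^n[\tilde P]$ is degreewise a coproduct of labelled inner horns. So it is a monomorphism in $\mathsf W_\Delta$, and so is its pushout $\Lambda^n_k[P]\to M$.

The map $M\to\Delta^n[P]$ is the identity over simplices of the horn. Over any other simplex $\phi$ it is $\phi^*\tilde P\to\phi^*P$, with $\phi$ active. By (2) it is an objectwise weak equivalence, so it lies in $\mathsf W_\Delta$ by regularity.

Thus $\Lambda^n_k[P]\to\Delta^n[P]$ is a monomorphism in $\mathsf W$ for every $P$. By pushout stability and two-out-of-three, every inner horn map lies in $\mathsf W$.

By (4), $\Sigma$ now takes simplicial homotopy equivalences into $\mathsf W$. Let $\Sigma'A$ be the simplicial object $[r]\mapsto\Sigma(A^{\Delta^r})$. Each $A\to A^{\Delta^r}$ is a simplicial homotopy equivalence, so $\Sigma A\to\Sigma'A$ lies in $\mathsf W_\Delta$.

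By (3), the value of $\Sigma'A$ at $[m](\vec d)$ is a disjoint union of a fixed discrete set and certain spaces $A(d_j)^{\Delta^{j-1}}$. So $\Sigma'$ preserves objectwise weak equivalences, and therefore $\Sigma$ takes them into $\mathsf W$. Thus $\Sigma$ is left Quillen for the injective structure. It descends to $\mathbf V$ because $\Sigma(S)\subset\mathsf W$. ∎

**Proposition 5.2.** The functor $\mathfrak C$ is left Quillen.

*Proof.* Let $\mathsf W'$ be the class of maps that $\mathfrak C$ takes to Dwyer–Kan equivalences. By Lemma 4.2 it suffices to prove $\mathsf W\subset\mathsf W'$.

If $\overline f$ is a Joyal equivalence, then $\mathfrak Cf$ is an objectwise weak equivalence on homs, by Lemma 4.1 and (T1). In particular $X\times E\to X$ lies in $\mathsf W'$. Every trivial fibration is an $E$-homotopy equivalence, so it lies in $\mathsf W'$ too. Together with Lemma 4.2, this shows that $\mathsf W'$ is a localizer containing the inner anodynes. It contains $\Sigma(S)$ by (5) and (T2).

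It remains to treat $\operatorname{Real}(g)$ for an objectwise weak equivalence $g:X\to Y$ in $s\widehat\Theta$. Applying the bar degreewise gives a levelwise weak equivalence $\overline g$ of simplicial spaces, and $\overline{\operatorname{Real}g}=t_!\overline g$. By (T3), $\mathfrak C\operatorname{Real}g$ is a weak equivalence on homs.

The objects of $\operatorname{Real}Y$ are the vertices of $Y([0])$. Each is joined by a zigzag of edges to a vertex in the image of $g$. Each edge gives a map $[0]\times E\to\operatorname{Real}Y$, so its endpoints are isomorphic in the homotopy category of $\mathfrak C\operatorname{Real}Y$. Hence $\mathfrak C\operatorname{Real}g$ is essentially surjective. ∎

## 6. Proof of Theorem A(1)

**Proposition 6.1.** Let $Z$ be fibrant for some admissible localizer. Then the map
$$|\operatorname{Hom}_Z(x,y)|\to\mathfrak CZ(x,y)$$
induced by the counit $\Sigma\operatorname{Hom}_Z(x,y)\to Z$ is an objectwise weak equivalence.

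*Proof.* By Lemma 3.4, $\overline Z\to NB$ is an inner fibration, so $\overline Z$ is a quasicategory. Fix $c\in\mathcal C$, and let $H_c$ be the summand of $\operatorname{Hom}^R_{\overline Z}((x,sc),(y,tc))$ over $c$. At $c$, the map in the statement factors as
$$|\operatorname{Hom}_Z(x,y)(c)|\xrightarrow{|\rho|}|H_c|\to\mathfrak CZ(x,y)(c),$$
where $\rho$ is obtained by applying the bar to the counit. The second map is a weak equivalence by (T2) and Lemma 4.1.

To describe $\rho$, regard $\Sigma_\Delta\Delta^r$ over $NB$ through the edge $c$. The inclusion
$$\Sigma_\Delta(\{\mathrm{id}_c\}\times\Delta^r)\subset\overline{\Sigma(h_c\times\Delta^r)}$$
transposes to a map of cosimplicial objects in $\partial/\widehat\Theta$,
$$\lambda_!\Sigma_\Delta\Delta^\bullet\to(\Sigma_\Delta\Delta^\bullet)[h_c].\tag{7}$$
Mapping (7) into $(Z,x,y)$ gives $\rho$.

Both sides of (7) are Reedy cofibrant, because they come from cocontinuous functors on simplicial sets that preserve monomorphisms. In degree zero, (7) is the identity of $[1](c)$. The last-vertex map $\Sigma_\Delta\Delta^0\to\Sigma_\Delta\Delta^r$ is inner anodyne. By Lemmas 3.4 and 3.1, it induces a weak equivalence on each side.

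So (7) is a weak equivalence between cosimplicial resolutions of $[1](c)$. Mapping it into a fibrant object gives a weak equivalence [Hi, §16.5]. ∎

**Corollary 6.2.** Suppose that $\mathfrak ND$ is fibrant for an admissible localizer and that the homs of $D$ are objectwise Kan. Then the counit $\mathfrak C\mathfrak ND\to D$ is bijective on objects and an objectwise weak equivalence on homs.

*Proof.* By (6), the composite $|D(x,y)^\natural|\to\mathfrak C\mathfrak ND(x,y)\to D(x,y)$ is the counit in (T2). Apply Proposition 6.1 and two-out-of-three. ∎

**Proposition 6.3.** Let $D$ be a fibrant $\mathbf V$-category, and let $Z$ be fibrant for an admissible localizer. Let $p:Z\to\mathfrak ND$ be an isofibration that induces fibrations of $\mathbf V$ on hom-objects. If its adjoint $\mathfrak CZ\to D$ is a Dwyer–Kan equivalence, then $p$ lifts against all boundary maps.

*Proof.* By Proposition 6.1, the composite
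$$|\operatorname{Hom}_Z(x,y)|\to|D(px,py)^\natural|\to D(px,py)$$
is a weak equivalence of $\mathbf V$. By (T2), $p$ induces weak equivalences on hom-objects, and hence trivial fibrations.

Let $D'$ be the simplicial category with homs $\operatorname{Map}(I,D(x,y))$. It is locally Kan and has the same homotopy category as $D$. Each object $d$ is isomorphic there to some $pz$, and such an isomorphism is represented by a map $E\to N_\Delta D'$. By (5), this gives a map $[0]\times E\to\mathfrak ND$ joining $pz$ to $d$. Lifting it shows that $p$ is surjective on objects. Now apply Lemma 3.3. ∎

*Proof of Theorem A(1).* By Propositions 5.1 and 5.2 and Corollary 6.2, the derived counit is a weak equivalence.

For the derived unit, choose a fibrant replacement $\mathfrak CX\to D$. Factor its adjoint as a trivial cofibration $X\to Z$ followed by a fibration $p:Z\to\mathfrak ND$. By Propositions 5.1 and 5.2, $p$ satisfies the hypotheses of Proposition 6.3. So it lifts against all boundary maps.

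For $\theta=[n](\vec c)$ we have $\theta\times K=(\Delta^n\times K)[h_{\vec c}]$. By Lemma 3.1, $p$ therefore lifts against $\theta\times K\to\theta\times L$ for every inclusion $K\subset L$. Take $L=E^r$, and let $K$ be the union of its subobjects spanned by proper subsets of the vertices. This shows that $\operatorname{Sing}(p)$ is objectwise a trivial Kan fibration.

By regularity, $\operatorname{Sing}(p)\in\mathsf W_\Delta$. A right Quillen equivalence reflects weak equivalences between fibrant objects, so $p\in\mathsf W$. Hence the derived unit is a weak equivalence.

Finally, all objects of $\widehat\Theta$ are cofibrant, so the left Quillen equivalence $\mathfrak C$ preserves and reflects all weak equivalences. ∎

## 7. Fibrant objects and the cartesian case

### Proof of Theorem A(2)

Assume the base is split. By Lemma 3.5, the boundary maps generate the monomorphisms. Let $\mathrm{An}$ be the saturation of the inner horn maps and the two maps $[0]\to[0]\times E$. We check the hypotheses of (T6) on generators, using
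$$(u\odot f)\,\hat\times\,v=(u\,\hat\times\,v)\odot f.$$
For $n\ge1$, consider
$$(\partial\Delta^n\subset\Delta^n)\,\hat\times\,(\{\epsilon\}\subset E)\quad\text{and}\quad(\Lambda^n_k\subset\Delta^n)\,\hat\times\,(\{0,1\}\subset E),$$
with $0<k<n$ in the second. These are Joyal trivial cofibrations into the quasicategory $L=\Delta^n\times E$, and their sources contain $L^\circ$. So Lemma 3.2 handles these generators.

For $n=0$, the first condition of (T6) holds by the definition of $\mathrm{An}$. For the generators $[0]\to[0]\times E$, the second condition is an instance of the first.

We obtain an admissible localizer $\mathsf H$. Its fibrant objects are the $X$ for which $X\to*$ is an inner fibration, since the maps $[0]\to[0]\times E$ have retractions. Its fibrations between fibrant objects are the isofibrations.

Since $\mathrm{An}\subset\mathsf W$, every $\mathsf W$-fibration between $\mathsf W$-fibrant objects is an $\mathsf H$-fibration. So the $\mathsf W$-structure is a left Bousfield localization of the $\mathsf H$-structure. The two therefore have the same fibrations between $\mathsf W$-fibrant objects.

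A $\mathsf W$-fibrant object satisfies the conditions in A(2), by Proposition 5.1. Conversely, suppose $X$ satisfies them. Let $J$ consist of a generating set for $\mathrm{An}$ and the suspensions of a set of generating trivial cofibrations of $\mathbf V$. Then $X\to*$ lifts against $J$.

Choose a fibrant replacement $\mathfrak CX\to D$. Factor its adjoint as a relative $J$-cell complex $i:X\to Z$ followed by a map $p$ lifting against $J$. Then $Z$ is $\mathsf H$-fibrant and $i\in\mathsf W$, so Proposition 6.3 applies. Thus $p$ lifts against all monomorphisms, and $Z$ is $\mathsf W$-fibrant. Since $i$ has a retraction, $X$ is $\mathsf W$-fibrant. ∎

### Proof of Theorem A(3)

**Cartesianness.** For a cartesian base, $B$ is discrete, and the bar preserves products over each object of $B$. By Lemma 4.1 and (T1), $\mathfrak C(X\times Y)\to\mathfrak CX\times\mathfrak CY$ is a Dwyer–Kan equivalence. Dwyer–Kan equivalences are closed under products, so $X\times-$ preserves $\mathsf W$. The pushout-product axiom follows.

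**Comparison with Gindi's structure.** Fix any generating set of monomorphisms of $\widehat{\mathcal C}$. The horizontal Joyal localizer $\mathsf G$ is generated by Gindi's corner maps $\square_n^\lrcorner(\Lambda^n_k\subset\Delta^n;f_1,\dots,f_n)$, with $0<k<n$ and the $f_i$ in this set.

Such a map is a pushout of $(\Lambda^n_k\subset\Delta^n)\odot f$, where $f$ is the external pushout-product of the $f_i$. Indeed, both maps are invertible over simplices of the horn, and by (2) they agree over all other simplices. So $\mathsf G$ lies in every admissible localizer.

The corner construction respects saturation in each variable [G, §§1.4, 1.6]. Taking $f_i=(\emptyset\to h_{c_i})$ shows that $\mathsf G$ contains the labelled inner horns. Hence $\mathsf W$ is the smallest regular localizer containing $\mathsf G$ and $\Sigma(S)$.

Under Gindi's hypotheses, $\Theta$ is regular skeletal [G, §1.5], so all its localizers are regular [Ci, 8.2.9]. We then recover exactly his model structure.

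**Regular completion is necessary.** Let $\mathcal C$ be the category of the vector spaces $0$ and $c=\mathbb F_3$ with all linear maps, and take $S=\emptyset$. This cartesian base is split and has a terminal object.

Put $\Gamma=\{\pm1\}$. A pointed simplicial $\Gamma$-set $A$ defines a simplicial presheaf with values $*$ at $0$ and $A$ at $c$. The monomorphisms of $\widehat{\mathcal C}$ are generated by $\emptyset\to*$ and the maps $*\to(\Gamma/H)_+$ for subgroups $H$. So $A$ has the extension property for all $f\,\hat\times\,j$, with $f$ monic and $j$ anodyne, provided each $A^H$ is Kan. This holds for $A=(E\Gamma)_+$ and for $A=S^0$. The empty and terminal presheaves also have this extension property.

By Lemma 4.2, the map
$$p:X=\mathfrak N\mathbf 2((E\Gamma)_+)\longrightarrow Y=\mathfrak N\mathbf 2(S^0)$$
has $\mathsf H$-fibrant source and target. By Corollary 6.2, $\mathfrak Cp$ is a Dwyer–Kan equivalence.

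Suppose $p\in\mathsf H$. Then there is a map $g$ with $pg$ $E$-homotopic to the identity. But $\overline Y$ is the nerve of a category whose only isomorphisms are identities, so $\overline p\,\overline g=\mathrm{id}$. The non-base point of $S^0$ gives a $\Gamma$-fixed cell of shape $[1](c)$ in $Y$. Its image under $g$ would be a $\Gamma$-fixed vertex of $E\Gamma$, and there is none.

So $p\notin\mathsf H$, and hence $p\notin\mathsf G$. Therefore $\mathfrak C$ is not a Quillen equivalence for $\mathsf G$. ∎

## 8. Arbitrary monoidal homotopy theories

The proof of Theorem B is a monoidal, injective variant of Dugger's presentation theorem [Du]. Write $\mathbf M_\infty$ for the presentable ∞-category underlying $\mathbf M$, and $\mathcal P$ for presheaves of spaces.

**Step 1: the base.** For each cofibrant $a\in\mathbf M$, choose a Reedy fibrant replacement $a\to a_\bullet$ of the constant simplicial object, with all $a_r$ cofibrant. By countable iteration, choose a small full subcategory $\mathcal A$ of cofibrant objects such that:

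* $\mathcal A$ contains the unit and representatives of a small dense subcategory of $\mathbf M_\infty$;
* $\mathcal A$ is closed under $\otimes$ and under each $a\mapsto a_r$.

Let $\mathcal O$ have the colours $(a,k)$ with $a\in\mathcal A$ and $k\in\mathbb N$. Besides formal identities, it has operations
$$(a_1,k_1)\cdots(a_r,k_r)\to(a,k)$$
only when all $k_i<k$. In that case the operations are the maps $a_1\otimes\cdots\otimes a_r\to a$, and they are composed in $\mathbf M$. Let $\mathcal C$ be the envelope of $\mathcal O$, and let $q:\mathcal C\to\mathcal A$ be the evident strong monoidal functor.

**Step 2: density.** We show that the restricted Yoneda functor $\mathbf M_\infty\to\mathcal P(\mathcal C)$ is fully faithful. Let $\gamma:\mathcal A\to\mathcal A'$ be the functor onto the full image of $\mathcal A$ in $\mathbf M_\infty$. Since $\mathcal A'$ is dense, it suffices to show that $\gamma^*$ and $q^*$ are fully faithful on presheaves of spaces.

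We use the following criterion for a functor $g$ of small ∞-categories. Suppose each $g^*h_d$ is a colimit of representables $h_{d_i}$ over a weakly contractible category, and the cocone classifies equivalences $gd_i\to d$. Then $g_!g^*h_d\to h_d$ is an equivalence. Both $g_!$ and $g^*$ preserve colimits, so $g^*$ is fully faithful.

For $q$, use $q^*h_a=\operatorname{colim}_k h_{(a,k)}$, with transition maps given by $\mathrm{id}_a$. For $\gamma$, use $\gamma^*h_{\gamma a}\simeq\operatorname{colim}_{\Delta^{\mathrm{op}}}h_{a_\bullet}$. This is the standard computation of mapping spaces out of cofibrant objects by simplicial resolutions.

**Step 3: a cofibrant algebra.** Give the word $(a_1,k_1)\cdots(a_r,k_r)$ the ordinal degree $\omega^{k_1}\oplus\cdots\oplus\omega^{k_r}$, where $\oplus$ is the natural sum. Nonidentity morphisms strictly raise degree, so $\mathcal C$ is a direct category.

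The injective structure on $s\widehat{\mathcal C}$ is therefore the Reedy structure. Its cofibrations and trivial cofibrations are generated by the pushout-products of the maps $\partial h_w\subset h_w$ with simplicial boundaries and horns, respectively. Here $\partial h_w$ consists of the nonidentity morphisms into $w$. For $w=o_1\cdots o_r$, this inclusion is the $\otimes$-pushout-product of the inclusions $\partial h_{o_i}\subset h_{o_i}$.

We construct an $\mathcal O$-algebra $F$ in $\mathbf M$, equivalently a strong monoidal functor on $\mathcal C$, together with an algebra map $F\to q$. We use induction on $k$. For $o=(a,k)$, every nonidentity morphism $w\to o$ has only colours of lower level in its source. So we may factor
$$\operatorname*{colim}_{w\to o\text{ nonidentity}}F(w)\longrightarrow a$$
as a cofibration into an object $F(o)$, followed by a weak equivalence $F(o)\to a$. The colimit cocone defines the operations with output $o$. Its compatibility is the associativity axiom.

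Let $F_!:s\widehat{\mathcal C}\to\mathbf M$ be the simplicial cocontinuous extension of $F$. It is strong monoidal for Day convolution. It takes each $\partial h_o\subset h_o$ to the chosen cofibration. It takes the boundary inclusion of the empty word to $\emptyset\to\mathbf 1$, which is a cofibration by hypothesis.

By the pushout-product axiom, $F_!$ takes every $\partial h_w\subset h_w$ to a cofibration. So it is left Quillen. Each $F(w)\to q(w)$ is a tensor product of weak equivalences between cofibrant objects, and hence a weak equivalence.

**Step 4: localization.** The derived right adjoint of $F_!$ is the fully faithful functor of Step 2. So the derived functor of $F_!$ is an accessible localization of $\mathcal P(\mathcal C)$, generated by a set $S$. Thus $F_!$ descends to a Quillen equivalence $\mathbf V\to\mathbf M$.

The weak equivalences of $\mathbf V$ are exactly the maps that $F_!$ takes to weak equivalences. They are closed under $\otimes$, because $F_!$ is strong monoidal and has cofibrant values.

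**Step 5: enriched categories.** Apply $F_!$ and its lax monoidal right adjoint to homs. This gives an adjunction $\mathbf V\text{-Cat}\rightleftarrows\mathbf M\text{-Cat}$.

The right adjoint preserves trivial fibrations, so the left adjoint preserves cofibrations. The left adjoint preserves and reflects Dwyer–Kan equivalences, because all objects of $\mathbf V$ are cofibrant and $F_!$ induces a monoidal equivalence of homotopy categories. A fibrant $\mathbf M$-category has fibrant homs, so its counit is a Dwyer–Kan equivalence.

The adjunction is therefore a Quillen equivalence. Composing it with that of Theorem A(1) proves Theorem B. ∎

*Proof of Corollary C.* By Arakawa [Ak, Theorem 3.1 and its monoidal version in §3], $\mathcal V$ is presented by a combinatorial simplicial monoidal model category with cofibrant unit. By Theorem B, it is then presented by some $\mathbf V$ over an envelope.

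Haugseng's rectification theorem [Ha, Theorem 1.1] applies to left proper tractable biclosed monoidal model categories satisfying the monoid axiom. It identifies strictly enriched categories, localized at the Dwyer–Kan equivalences, with enriched ∞-categories. The model category $\mathbf V$ satisfies these hypotheses because all its objects are cofibrant. Envelopes are split, so Theorem A(1) and A(2) apply. ∎

## References

- [Ak] K. Arakawa, *Monoidal relative categories model monoidal ∞-categories*, arXiv:2504.20606.
- [Ar] D. Ara, *Higher quasi-categories vs higher Rezk spaces*, J. K-Theory 14 (2014), 701–749.
- [BMZ] N. Behr, P.-A. Melliès, N. Zeilberger, *Convolution products on double categories and categorification of rule algebras*, FSCD 2023.
- [BR] J. Bergner, C. Rezk, *Comparison of models for (∞,n)-categories, I and II*, arXiv:1204.2013 and arXiv:1406.4182.
- [CH] H. Chu, R. Haugseng, *Enriched ∞-operads*, arXiv:1707.08049.
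- [Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).
- [DS] D. Dugger, D. Spivak, *Rigidification of quasi-categories*, Algebr. Geom. Topol. 11 (2011).
- [Du] D. Dugger, *Combinatorial model categories have presentations*, Adv. Math. 164 (2001).
- [G] H. Gindi, *Rigidification and the coherent nerve for enriched quasicategories*, arXiv:1810.10075. Section numbers refer to the 2018 version. See also *Coherent nerves for higher quasicategories*, Theory Appl. Categ. 37 (2021), 709–817.
- [GH] D. Gepner, R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, arXiv:1312.3178.
- [Ha] R. Haugseng, *Rectification of enriched ∞-categories*, arXiv:1312.3881.
- [Hi] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
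- [LM] W. Lowen, A. Mertens, *Enriched quasi-categories and the templicial homotopy coherent nerve*, arXiv:2302.02484.
- [MRR] L. Moser, N. Rasekh, M. Rovelli, *A homotopy coherent nerve for (∞,n)-categories*, arXiv:2208.02745.
- [Mu] F. Muro, *Dwyer–Kan homotopy theory of enriched categories*, J. Topol. 8 (2015).
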